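# Lie theory for the heart of LCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunling and Ren identified the "ghost" part of the left heart of locally compact abelian groups with a category of topological groups up to lattice isogeny. We describe the whole heart, with no isogenies to invert: an object is an abstract abelian group together with an exponential map from the germ of a locally compact group. The method applies to modules over any ring. We prove that the Braunling–Ren correspondence holds over a finitely generated commutative ring if and only if its Krull dimension is at most one. We also answer their question about a point-set description of duality.

## 1. Introduction

### 1.1. Known results

All groups are abelian and all topological groups are Hausdorff. For a discrete ring $R$, let $\mathsf{LCA}_R$ be the quasi-abelian category of locally compact left $R$-modules. We drop the subscript when $R=\mathbb Z$.

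The left heart $\mathcal{LH}(\mathsf{LCA}_R)$ is the abelian category of formal cokernels $[M'\to M]$ of injective morphisms [Sch]. Such an object is a *ghost* if $M'\to M$ has dense image. Equivalently, it has no nonzero morphism to an object of $\mathsf{LCA}_R$. Every object is uniquely an extension of a locally compact module by a ghost.

Let $\mathsf{LPA}_R$ be the category of locally precompact $R$-modules $Z$, that is, those whose completion $cZ$ is locally compact. Let $\mathsf{PGA}_R$ consist of those generated, as modules, by a precompact set. Write $Z_d$ for $Z$ made discrete, and put
$$\Theta(Z)=[Z_d\to cZ]\in\mathsf{Ghost}_R .$$
Let $\Sigma$ be the class of *local isomorphisms*: continuous open homomorphisms with discrete kernel. In $\mathsf{PGA}$ their kernels and cokernels are finitely generated [BR, §6.2], so they are exactly the lattice isogenies of [BR].

**Theorem (Braunling–Ren [BR, Theorem 10.1]).** *$\Theta$ induces an equivalence $\mathsf{PGA}[\Sigma^{-1}]\simeq\mathsf{Ghost}$.*

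This describes the ghosts, with morphisms given by fractions. It does not describe how ghosts are glued to locally compact groups. The authors raise the possibility of extending it to modules [BR, §1.2]. They also ask whether Pontryagin duality of ghosts has a point-set description on $\mathsf{PGA}$ [BR, §12].

The other descriptions of the heart that I know work with quotient presentations. In the second countable case, Lupini uses groups with a Polish cover and Borel-definable maps [L1, L2]. The heart can also be realised among condensed groups, as the quotients of LCA groups [BR, §11], [Cl, §2].

### 1.2. Germs and triples

"Near $0$" means on some neighbourhood of $0$. A *local homomorphism* $f\colon G\dashrightarrow A$, from a topological group to an abstract group, is the germ at $0$ of a map with $f(x+y)=f(x)+f(y)$ for $x,y$ near $0$. We call it *injective* if it is injective near $0$.

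If $A$ is topological and $f$ is continuous at $0$, we call $f$ a *local morphism*. It is then uniformly continuous near $0$. It is *open* if it maps all small neighbourhoods of $0$ to neighbourhoods of $0$.

Topological groups and local morphisms form an additive category. We write $\gamma G$, the *germ* of $G$, for $G$ viewed in this category. Its isomorphisms are the injective open local morphisms.

An *$R$-germ* is the germ $\mathfrak g$ of an LCA group together with a ring homomorphism $R\to\operatorname{End}(\mathfrak g)$. It is *integrable* if it is isomorphic to $\gamma M$ for some $M\in\mathsf{LCA}_R$. Every $\mathbb Z$-germ is integrable by definition. A local homomorphism $f$ is *$R$-linear* if $fr=rf$ as germs for each $r\in R$.

**Definition.** A *triple* $(\mathfrak g,A,e)$ consists of an $R$-germ $\mathfrak g$, an abstract $R$-module $A$, and an $R$-linear local homomorphism $e\colon\mathfrak g\dashrightarrow A$. A morphism $(\mathfrak g,A,e)\to(\mathfrak g',A',e')$ is a pair $(f,\alpha)$, with $f$ a morphism of $R$-germs and $\alpha$ a module map, such that $\alpha e=e'f$. This category is $\mathsf{Trip}_R$.

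One should think of $\mathfrak g$ as a Lie algebra, $A$ as the group of points, and $e$ as the exponential map. For $M\in\mathsf{LCA}_R$ put $J(M)=(\gamma M,M,\mathrm{id})$.

### 1.3. New results

**Theorem A (the whole heart).** *$J$ extends to an equivalence of abelian categories*
$$\mathcal{LH}(\mathsf{LCA})\simeq\mathsf{Trip}_{\mathbb Z}.$$
*More generally, for every ring $R$ it extends to an equivalence $\Phi$ from $\mathcal{LH}(\mathsf{LCA}_R)$ onto the full subcategory of triples whose germ is a quotient of an integrable germ. An object with triple $(\mathfrak g,A,e)$*

1. *lies in $\mathsf{LCA}_R$ if and only if $e$ is injective;*
2. *has a presentation $[D\to M]$ with $D$ discrete if and only if $\mathfrak g$ is integrable.*

Let $\mathsf{Loc}_R$ be the category of locally precompact $R$-modules and $R$-linear local morphisms.

**Theorem B (ghosts without fractions).** *For every ring $R$ we have $\mathsf{PGA}_R[\Sigma^{-1}]\simeq\mathsf{Loc}_R$, and $\Theta$ induces a fully faithful functor $\mathsf{Loc}_R\to\mathsf{Ghost}_R$. Its essential image consists of the ghosts with integrable germ.*

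For $R=\mathbb Z$ this contains the Braunling–Ren theorem, which we do not use.

**Theorem C (the exact range of the correspondence).** *For a finitely generated commutative ring $R$, the following are equivalent.*

- *(a) $\dim R\le1$.*
- *(b) Every $R$-germ is integrable.*
- *(c) $\Theta\colon\mathsf{PGA}_R[\Sigma^{-1}]\to\mathsf{Ghost}_R$ is an equivalence.*

*If they hold, then (b) and (c) also hold for every module-finite $R$-algebra $R'$, commutative or not, and $\mathcal{LH}(\mathsf{LCA}_{R'})\simeq\mathsf{Trip}_{R'}$.*

So the correspondence holds for rings of $S$-integers in global fields ($S$ finite), and for group rings of finite groups over them. It fails for $\mathbb Z[t^{\pm1}]$, that is, for LCA groups with an automorphism.

For the last result take $R=\mathbb Z$, and let $\mathbb D[G\to H]=[H^\vee\to G^\vee]$ be Pontryagin duality on ghosts. For $Z\in\mathsf{LPA}$, the *strong dual* is $Z^\vee=(cZ)^\vee$. The *weak dual* $Z^*$ is the same group with the topology of pointwise convergence. For precompact $Z$, it is shown in [BR, §12] that $\mathbb D\Theta(Z)\cong\Theta(Z^*)$.

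**Theorem D (duality).**

1. *For $Z\in\mathsf{LPA}$, the identity map $Z^\vee\to Z^*$ has a cokernel $Z^\sharp$ in $\mathsf{Loc}$, the local quotient of the weak dual by the strong dual. Naturally in $Z$, we have $\mathbb D\Theta(Z)\cong\Theta(Z^\sharp)$.*
2. *There is no functor $\Psi\colon\mathsf{PGA}^{op}\to\mathsf{LPA}$, additive or not, with $\Theta\Psi\cong\mathbb D\Theta$.*

Thus duality has a local point-set description, but no global functorial one like the weak dual.

Passing between local and global groups, as in Lemma 2.1 below, is classical. Localisations of $\mathsf{LCA}_R$ at discrete modules were studied, as exact categories, by Henrard and van Roosmalen [HvR].

## 2. Germs form an abelian category

We use Pontryagin duality and two standard facts [Mor, Mos]. Every LCA group has an open subgroup $\mathbb R^n\times C$ with $C$ compact. Discrete subgroups of compactly generated LCA groups are finitely generated.

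**Lemma 2.1.** *Let $G$ be a topological group with an action of $R$ on $\gamma G$. Let $e\colon G\dashrightarrow A$ be an injective $R$-linear local homomorphism to an $R$-module. Then $A$ has a unique group topology making $e$ an isomorphism of germs. The result $A_e$ is a topological $R$-module, and it is locally (pre)compact if $G$ is.*

*Proof.* Consider the sets $e(U)$, for $U$ a small neighbourhood of $0$. They form a filter base with intersection $\{0\}$, and each contains some $e(V)-e(V)$. So they are a base at $0$ of a Hausdorff group topology, the only one for which $e$ is continuous at $0$ and open. Each $r\in R$ acts continuously because $re=er$. Being uniformly continuous near $0$, the map $e$ sends small (pre)compact neighbourhoods to (pre)compact neighbourhoods. ∎

This gives a criterion that we use repeatedly.

> **(∗)** An $R$-germ is integrable if and only if it has an injective $R$-linear local homomorphism to some $R$-module.

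**The graph construction.** Let $M$ be a topological $R$-module and $f\colon M\dashrightarrow A$ an $R$-linear local homomorphism. Then $(\mathrm{id},f)$ is injective, so we can form
$$\Gamma_f=(M\times A)_{(\mathrm{id},f)}.$$
The first projection $\pi\colon\Gamma_f\to M$ is a local isomorphism. The second projection $\tilde f\colon\Gamma_f\to A$ is a surjective module map, equal to $f\pi$ near $0$. It is continuous if $f$ is a local morphism.

Call a sequence of local morphisms $G\overset{i}{\dashrightarrow}H\overset{q}{\dashrightarrow}Q$ *locally exact* if:

- $i$ is injective, $q$ is open, and $qi=0$;
- for each small neighbourhood $U$ of $0$ in $G$, all zeros of $q$ near $0$ lie in $i(U)$.

**Lemma 2.2.** *In a locally exact sequence, $i$ is a kernel of $q$. Every local homomorphism $g\colon H\dashrightarrow A$ with $gi=0$ equals $\bar gq$ for a unique local homomorphism $\bar g$, which is a local morphism if $g$ is. In particular, $q$ is a cokernel of $i$.*

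*Proof.* Let $u$ be a local morphism with $qu=0$. For each $U$, it takes values in $i(U)$ near $0$. So $i^{-1}u$ is a local morphism, and it is the unique factorisation of $u$ through $i$.

If $gi=0$, then $g$ vanishes on the zeros of $q$ near $0$. For a small neighbourhood $W$, the formula $\bar g(q(w))=g(w)$ therefore defines a map on $q(W)$. It is additive on $q(W')$ whenever $W'+W'\subset W$. Since $q$ is open, $\bar g$ is a local homomorphism, is unique, and is continuous at $0$ if $g$ is. ∎

**Proposition 2.3.** *Germs of LCA groups form an abelian category, and its short exact sequences are locally exact.*

*Proof.* We first show that every injective continuous homomorphism $i\colon G\to H$ of LCA groups begins a locally exact sequence of LCA groups.

Passing to an open subgroup, assume $G=\mathbb R^n\times C$ with $C$ compact. Then $i|_C$ is a closed embedding. Put $\bar H=H/i(C)$. The induced map $\bar\imath\colon\mathbb R^n\to\bar H$ is injective.

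Each character of $\bar H$ restricts on $\mathbb R^n$ to a linear form modulo $\mathbb Z$. Characters separate points, so these forms span the dual space. Hence there is a continuous homomorphism $\chi\colon\bar H\to\mathbb T^n$ such that $\chi\bar\imath$ is a local isomorphism. Put
$$\rho=(\chi\bar\imath)^{-1}\chi\colon\bar H\dashrightarrow\mathbb R^n,\qquad \bar q=\mathrm{id}-\bar\imath\rho\colon\bar H\dashrightarrow\ker\chi .$$
The map $\bar q$ is the identity on $\ker\chi$ near $0$, so it is open. Its composite $q$ with $H\to\bar H$ is open too, and $qi=0$.

Suppose $h$ is near $0$ and $q(h)=0$. With $v=\rho(\bar h)$ we have $h-i(v)=i(c)$ for some $c\in C$. Both $v$ and $c$ tend to $0$ with $h$, because $i|_C$ is an embedding. This proves local exactness.

Now let $f$ be any morphism of germs. By the graph construction, we may assume it is a continuous homomorphism $G\to H$. It factors as $G\to G/\ker f\to H$. The first factor ends the locally exact sequence $\ker f\to G\to G/\ker f$. The second factor begins a locally exact sequence, by the above.

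By Lemma 2.2, $f$ has a kernel and a cokernel, and it is a cokernel followed by a kernel. So the category is abelian. Taking $f$ monic shows that every short exact sequence is isomorphic to a locally exact one, and is therefore locally exact. ∎

In particular, monomorphisms are injective and epimorphisms are open. The $R$-germs also form an abelian category, with the same underlying kernels and cokernels.

## 3. Proof of Theorem A

We use Schneiders' recognition criterion.

**Criterion [Sch, Proposition 1.2.36].** *Let $J$ be a fully faithful functor from a quasi-abelian category $\mathcal E$ to an abelian category $\mathcal A$. Suppose its essential image is closed under subobjects, and every object of $\mathcal A$ is a quotient of some $J(E)$. Then $J$ extends to an equivalence $\mathcal{LH}(\mathcal E)\simeq\mathcal A$.*

**Step 1: $\mathsf{Trip}_R$ is abelian.** Let $(f,\alpha)\colon(\mathfrak g,A,e)\to(\mathfrak g',A',e')$ be a morphism. Then $e$ restricts to $\ker f\dashrightarrow\ker\alpha$. By Lemma 2.2 and Proposition 2.3, $e'$ descends to $\operatorname{coker}f\dashrightarrow\operatorname{coker}\alpha$.

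These two triples are a kernel and a cokernel of $(f,\alpha)$. For the cokernel, $R$-linearity and the universal property follow from the uniqueness in Lemma 2.2. The map from coimage to image is an isomorphism in both components, so it is an isomorphism.

**Step 2: $J$ is fully faithful.** A morphism $J(M)\to J(M')$ is a module map that agrees near $0$ with a local morphism. This is the same as a continuous module map.

**Step 3: the image of $J$.** If $e$ is injective, then $(e,\mathrm{id})\colon(\mathfrak g,A,e)\to J(A_e)$ is an isomorphism. So the essential image consists of the triples with $e$ injective. It is closed under subobjects, because monomorphisms of germs are injective.

**Step 4: quotients.** Let $\mathcal A$ be the full subcategory of triples whose germ is a quotient of an integrable germ. By (∗), subobjects of integrable germs are integrable. Hence $\mathcal A$ is closed under finite sums, quotients and, by pulling back, subobjects. It is therefore an abelian subcategory. For $R=\mathbb Z$ it is all of $\mathsf{Trip}_{\mathbb Z}$.

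Let $(\mathfrak g,A,e)\in\mathcal A$ and choose an epimorphism $u\colon\gamma M\to\mathfrak g$. The graph construction for $eu$ gives an epimorphism
$$(u\pi,\widetilde{eu})\colon J(\Gamma_{eu})\longrightarrow(\mathfrak g,A,e).\tag{3.1}$$

The criterion now gives the equivalence $\Phi$. Since $\Phi$ preserves cokernels,
$$\Phi[M'\xrightarrow{\iota}M]=(\operatorname{coker}\gamma\iota,\ M/\iota M',\ e),\tag{3.2}$$
where $e$ is induced by the projection $M\to M/\iota M'$.

Assertion 1 is Step 3. For assertion 2, if $M'$ is discrete then the germ in (3.2) is $\gamma M$. Conversely, if $\mathfrak g$ is integrable, take $u$ to be an isomorphism. The kernel of (3.1) then has zero germ, so it is $J$ of a discrete module. ∎

**Example.** The ghost circle $\Theta(\mathbb T)$ is the triple $(\gamma\mathbb R,0,0)$. Every nonzero local morphism from $\mathbb R$ to an LCA group has a retraction, obtained from a suitable character. So every monomorphism out of $\Theta(\mathbb T)$ splits, and $\Theta(\mathbb T)$ is injective in $\mathcal{LH}(\mathsf{LCA})$. By contrast, the heart of second countable LCA groups has no nonzero injectives [L2].

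In particular, every extension $0\to\Theta(\mathbb T)\to X\to\mathbb T\to0$ splits, contrary to a remark in [BR, §1]. Nonsplit extensions do exist in the other order. Take $(\gamma\mathbb R^2,\mathbb T,e)$ with $e(u,v)=u+\psi(v)$, where $\psi$ is a discontinuous character of $\mathbb R$. A splitting would be a line on which $e$ vanishes near $0$, which would make $\psi$ continuous.

## 4. Proof of Theorem B

**Full faithfulness.** By (3.2), $\Phi\Theta(Z)=(\gamma cZ,\,cZ/Z,\,\mathrm{pr})$.

Let $(f,\alpha)\colon\Phi\Theta(Z)\to\Phi\Theta(Z')$ be a morphism. The identity $\alpha\,\mathrm{pr}=\mathrm{pr}\,f$ shows that $f$ restricts to an $R$-linear local morphism $\varphi\colon Z\dashrightarrow Z'$. By density, $\varphi$ determines $f$. In turn $f$ determines $\alpha$, because $W+Z=cZ$ for every neighbourhood $W$ of $0$.

Conversely, let $\varphi$ be given. It is uniformly continuous near $0$, so it extends to a local morphism $f\colon cZ\dashrightarrow cZ'$, which is $R$-linear by density. For a small neighbourhood $W$, define
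$$\alpha(w+Z)=f(w)+Z'\qquad(w\in W).$$
If $u,v,w\in W$ and $u+v-w\in Z$, then
$$f(u)+f(v)-f(w)=\varphi(u+v-w)\in Z'.$$
So $\alpha$ is well defined and additive. Given $r\in R$, every class has a representative $w$ so small that $rw\in W$ and $f(rw)=rf(w)$. Thus $\alpha$ is $R$-linear.

Restriction respects composition. So $\Theta$ extends to a fully faithful functor on $\mathsf{Loc}_R$.

**Essential image.** The germ $\gamma cZ$ is integrable. Conversely, by Theorem A, a ghost with integrable germ is $[D\to M]$ with $D$ discrete and of dense image. This is $\Theta$ of $D$ with the subspace topology.

**Comparison with fractions.** There is a natural functor $\mathsf{PGA}_R[\Sigma^{-1}]\to\mathsf{Loc}_R$. It is essentially surjective, because a precompact neighbourhood of $0$ generates an open submodule.

Local isomorphisms are stable under pullback in $\mathsf{LPA}_R$ and under restriction to open submodules. Replacing pullbacks by open precompactly generated submodules, we see that every morphism of $\mathsf{PGA}_R[\Sigma^{-1}]$ is a single fraction $gs^{-1}$.

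Let $\varphi\colon Z\dashrightarrow Z'$ be an $R$-linear local morphism between objects of $\mathsf{PGA}_R$. Any open precompactly generated submodule of $\Gamma_\varphi$, with its two projections, is a fraction representing $\varphi$. So the functor is full.

If $Z\xleftarrow{s}Y\xrightarrow{g}Z'$ represents $\varphi$, then $(s,g)\colon Y\to\Gamma_\varphi$ equals $(\mathrm{id},\varphi)s$ near $0$. It is therefore a local isomorphism. For two such fractions, these maps land in a common open precompactly generated submodule of $\Gamma_\varphi$. Both fractions then equal the one defined by that submodule. So the functor is faithful. ∎

For example, if $\Lambda,\Lambda'\subset\mathbb R$ are dense subgroups, then $\operatorname{Hom}(\Theta\Lambda,\Theta\Lambda')=\{\lambda\in\mathbb R:\lambda\Lambda\subset\Lambda'\}$.

## 5. Rings of dimension at most one

Say that a ring has *property* (I) if all germs over it are integrable. We build up such rings using the criterion (∗).

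**Lemma 5.1.** *Let $R_0\to R$ be a ring map with $R$ finitely presented as a left $R_0$-module. If $R_0$ has (I), so does $R$.*

*Proof.* Let $\mathfrak g$ be an $R$-germ, and let $e\colon\mathfrak g\dashrightarrow A$ be injective and $R_0$-linear. Choose generators $r_1=1,r_2,\dots,r_n$ of $R$ over $R_0$.

For $g$ near $0$, the elements $e(r_ig)$ satisfy the finitely many defining relations among the $r_i$. They therefore define an element $e'(g)\in\operatorname{Hom}_{R_0}(R,A)$. This gives a local homomorphism $e'$, which is injective because $e'(g)(1)=e(g)$. For each fixed $r\in R$ we have $e'(g)(r)=e(rg)$ near $0$.

Let $R$ act on $\operatorname{Hom}_{R_0}(R,A)$ by $(s\lambda)(r)=\lambda(rs)$. For fixed $s$, all $i$, and $g$ near $0$,
$$e'(sg)(r_i)=e(r_isg)=e'(g)(r_is).$$
So $e'$ is $R$-linear. ∎

**Lemma 5.2.** *For $N\ge1$, the ring $\mathbb Z[x]/(Nx)$ has (I).*

*Proof.* Since $\mathbb R^n\times C$ is locally isomorphic to $\mathbb T^n\times C$, we may write the given germ as $\gamma G$ with $G$ compact. Let $\xi$ be the local morphism by which $x$ acts.

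The map $G\to NG$ is open and $\xi\circ N=0$, so $\xi$ vanishes on $NG$ near $0$. By Lemma 2.2, $\xi$ factors through $G/NG$. This group is compact of finite exponent, hence profinite. So $\xi$ is represented by a homomorphism $G_1/NG\to G[N]$, for some open subgroup $G_1\supset NG$.

Embed the abstract group $G[N]$ in an injective $\mathbb Z/N$-module $E$, and form the pushout $A=G\oplus_{G[N]}E$. The group $A/NG$ is a $\mathbb Z/N$-module containing $G_1/NG$. Hence $\xi$ extends to a homomorphism $A/NG\to E$.

Let $x$ act on $A$ by the composite $A\to A/NG\to E\to A$. Then $Nx=0$ on $A$, and the inclusion $G\to A$ commutes with $x$ near $0$. ∎

**Lemma 5.3.** *Let $R_0$ be a commutative ring with (I), and let $a\in R_0$. Suppose that $R_0/aR_0$ is finite and that $I=(1-a)R_0$ is a finitely generated group. Then $R_0[1/a]$ has (I).*

*Proof.* Let $\mathfrak g$ be an $R_0[1/a]$-germ, and write $\mathfrak g=\gamma M$ with $M\in\mathsf{LCA}_{R_0}$. Passing to an open submodule, assume $M$ is generated by a compact neighbourhood $U$ of $0$. Choose a positive integer $m\in aR_0$.

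The kernel $M[a]$ of $a$ is discrete, because $a$ is invertible on $\gamma M$. It lies in $IM$. If $i_1,\dots,i_k$ generate the group $I$, then $IM$ lies in the open subgroup generated by the compact set $U\cup i_1U\cup\dots\cup i_kU$. So $M[a]$ is finitely generated. It is killed by $m$, so it is finite.

Choose finitely many characters $\chi_j$ of $M$ separating the points of $M[a]$, and put $F=\sum_j I\chi_j\subset M^\vee$. This is an $R_0$-module and a finitely generated group. It still separates the points of $M[a]$, since $(1-a)\chi_j=\chi_j$ there. Give $F$ the discrete topology. Then evaluation $M\to F^\vee$ is continuous, $R_0$-linear, and injective on $M[a]$.

The map $V=\operatorname{Hom}(F,\mathbb R)\to F^\vee$ is a local isomorphism. Hence so is the projection
$$M'=M\times_{F^\vee}V\longrightarrow M .$$
Suppose $a(u,v)=0$ in $M'$. Then $mv=0$, so $v=0$. Thus $u\in M[a]$ maps to zero in $F^\vee$, so $u=0$.

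Therefore $M'\to M'[1/a]$ is injective. The resulting injective local homomorphism $\mathfrak g\dashrightarrow M'[1/a]$ commutes with $R_0$, and hence with $1/a$. ∎

**Lemma 5.4.** *Let $R$ be a finitely generated commutative ring with $\dim R\le1$. There are $N\ge1$, $x\in R$, and a unit $a\in R$ integral over $\mathbb Z$, such that $Nx=(a-1)x=0$ and $R$ is finite over its subring $\mathbb Z[x,a^{\pm1}]$.*

*Proof.* Let $T$ be the ideal of additive torsion elements, and choose $N\ge1$ with $NT=0$. Then $T\cap NR=0$, so $R$ embeds in $R_1\times R/NR$, where $R_1=R/T$. The integer $N$ is a non-zero-divisor in $R_1$. So $R_1/NR_1$ is finitely generated of dimension at most $0$, hence finite.

*Choice of $a$.* If $R_1=0$, take $a=1$. Otherwise the residue fields at the minimal primes of $R_1$ are number fields. The normalisation $\tilde R$ of $\bar R=(R_1)_{\mathrm{red}}$ is then a finite product of rings of $S$-integers, with $S$ finite. It is finite over $\bar R$, and $c\tilde R\subset\bar R$ for some integer $c\ge1$.

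By finiteness of class numbers, $\tilde R$ is obtained from the product of the rings of integers by inverting one element $\bar a$. Replacing $\bar a$ by a power, we may assume $\bar a^{\pm1}\in1+c\tilde R\subset\bar R$.

Lift $\bar a$ to $a_1\in R_1$. The kernel of $R_1\to\bar R$ is nilpotent. So $a_1$ is a unit integral over $\mathbb Z$, and $R_1$ is integral, hence finite, over $\mathbb Z[a_1^{\pm1}]$. Taking a further power, assume $a_1^{\pm1}\in1+NR_1$.

The map $1+NR\to1+NR_1$ is bijective, so $a_1$ lifts to a unit $a\in1+NR$. Then $(a-1)T=0$. If $g$ is a monic integer polynomial with $g(a_1)=0$, then $(a-1)g(a)=0$. So $a$ is integral over $\mathbb Z$.

*Choice of $x$.* Apply Noether normalisation to $R/pR$ for each prime $p\mid N$, and then the Chinese remainder theorem. This gives $y\in R$ with $R/NR$ finite over $\mathbb Z[y]$.

Since $R/(T+NR)$ is finite, $h(y)\in T+NR$ for some nonconstant monic integer polynomial $h$. Choose $x\in T$ congruent to $h(y)$ modulo $NR$. Then $R/NR$ is finite over $\mathbb Z[x]$.

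Now $R_1\times R/NR$ is finite over the noetherian ring $\mathbb Z[x,a^{\pm1}]$, and so is its submodule $R$. ∎

**Proof of (a)⇒(b)⇒(c) and of the last assertion of Theorem C.** Take $N,x,a$ as in Lemma 5.4, and put $R_0=\mathbb Z[x,a]\subset R$. This ring is finite over the ring of Lemma 5.2, so it has (I) by Lemma 5.1.

The ideal $(1-a)R_0=(1-a)\mathbb Z[a]$ is a finitely generated group. Since $x=ax$, the ring $R_0/aR_0$ is a quotient of $\mathbb Z$. It is finite, because the unit $a$ satisfies an integer equation with nonzero constant term.

By Lemma 5.3, $R_0[1/a]=\mathbb Z[x,a^{\pm1}]$ has (I). By Lemma 5.1, so do $R$ and every module-finite $R$-algebra. For any ring with (I), Theorems A and B give both stated equivalences. ∎

## 6. Rings of dimension at least two

Let $R$ be a finitely generated commutative domain with $\dim R\ge2$ and fraction field $K$. Define a subring $P\subset R$ and a local field $k_0$ as follows.

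- In characteristic $0$, put $P=\mathbb Z$ and $k_0=\mathbb R$.
- In characteristic $p$, choose $x\in R$ transcendental over $\mathbb F_p$, and put $P=\mathbb F_p[x]$ and $k_0=\mathbb F_p((1/x))$.

In both cases $P$ is discrete and cocompact in $k_0$. The field $K$ has transcendence degree $\dim R-1\ge1$ over $K_0=\operatorname{Frac}P$. Since $k_0$ has infinite transcendence degree over $K_0$, we can embed $K$ over $K_0$ in a finite extension $k$ of $k_0$. Fix any such embedding.

Give $R$ the discrete topology. The dual $j\colon k^\vee\to R^\vee$ of the inclusion $R\to k$ has dense image. So
$$X=[k^\vee/\ker j\to R^\vee]$$
is a ghost. Its germ is $\mathfrak q=\operatorname{coker}\gamma j$.

**Proposition 6.1.** *The $R$-germ $\mathfrak q$ is not integrable.*

*Proof.* **Step 1: $\mathfrak q\ne0$.** Otherwise $j$ is open with dense image, so it is a quotient map. By duality, $R$ is then discrete in $k$. A maximal $k_0$-independent subset of $R$ spans a finitely generated $P$-module that is cocompact in $k_0R$. By discreteness it has finite index in $R$. This is impossible, since $R$ has infinite rank over $P$.

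It now suffices to show that every morphism of $R$-germs $f\colon\gamma R^\vee\to\gamma M$, with $M\in\mathsf{LCA}_R$ and $fj=0$, is zero. Form $\pi\colon\Gamma_f\to R^\vee$ and $\tilde f\colon\Gamma_f\to M$. Let $s=(\mathrm{id},f)$ be the local inverse of $\pi$.

**Step 2: a compact subgroup $L\subset\Gamma_f$ with $\pi(L)=R^\vee$ is open.** The surjection $\pi|_L$ of compact groups is open. Let $W$ be a neighbourhood of $0$ on which $\pi$ is injective. Then
$$W\cap L=W\cap\pi^{-1}\big(\pi(W\cap L)\big)$$
is a neighbourhood of $0$.

**Step 3: $\Gamma_f$ has a compact open $P$-submodule.** Every neighbourhood of $0$ in $R^\vee$ contains the annihilator $F^\perp$ of some finitely generated $P$-submodule $F\subset R$. Choose $F$ so that $s$ is continuous and additive on $F^\perp$ and, in characteristic $p$, commutes with $x$ there. Then $C=s(F^\perp)$ is a compact $P$-submodule of $\Gamma_f$.

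Choose $y\in R$ transcendental over $K_0$, and extend the $y$-adic valuation of $K_0(y)$ to $K$. Nonzero elements with distinct valuations are $K_0$-linearly independent. So the valuation takes finitely many values on $F\setminus\{0\}$. Hence $r=y^n$ satisfies $rF\cap F=0$ for large $n$.

The set $C'=C+rC$ is a compact $P$-submodule with image $\pi(C')=F^\perp+rF^\perp$. The annihilator of this closed subgroup is $\{b\in F:rb\in F\}=0$. Thus $\pi(C')=R^\vee$, and $C'$ is open by Step 2.

**Step 4: $f=0$.** Put $L=C'\cap\ker\tilde f$, a compact $P$-submodule. For $w$ near $0$ in $k^\vee$, we have $sj(w)\in C'$ and $\tilde fsj(w)=fj(w)=0$. So $\pi(L)\supset j(W)$ for some neighbourhood $W$ of $0$ in $k^\vee$.

Now $k^\vee$ is a topological $k_0$-vector space and $P$ is unbounded in $k_0$, so $PW=k^\vee$. The closed $P$-submodule $\pi(L)$ therefore contains the dense subgroup $j(k^\vee)$, and so equals $R^\vee$. By Step 2, $L$ is open. Hence $\tilde f$ vanishes near $0$, and $f=0$. ∎

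**Proof of (c)⇒(a) in Theorem C.** Suppose $\dim R\ge2$. Choose a prime $\mathfrak p$ with $\dim R/\mathfrak p\ge2$. Construct $X$ over $R/\mathfrak p$, and regard it as a ghost over $R$.

Suppose its germ were $\gamma M$ with $M\in\mathsf{LCA}_R$. Since $\mathfrak p$ is finitely generated and kills the germ, the submodule $M[\mathfrak p]$ would be open. The germ would then be integrable over $R/\mathfrak p$, contradicting Proposition 6.1. By Theorem B, $X$ is not in the essential image of $\Theta$. ∎

**Remark.** Finite generation cannot be dropped from Theorem C. For $R=\mathbb Q$, multiplication by $(p)_p$ on the finite adèles is injective with dense image. It defines a ghost with germ $\gamma\prod_p\mathbb F_p$. Every neighbourhood of $0$ in this group contains a nonzero finite subgroup, so by (∗) the germ is not integrable over $\mathbb Q$.

## 7. Proof of Theorem D

**Part 1.** Put $H=(Z_d)^\vee$. Then $Z^*$ is a topological subgroup of $H$, and $\mathbb D\Theta(Z)=[Z^\vee\to H]$. By (3.2), this ghost has triple $(\mathfrak h,H/Z^*,e)$, where
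$$Z^\vee\to H\overset{q}{\dashrightarrow}\mathfrak h$$
is locally exact and $eq$ is the projection.

By Theorem B, this triple is isomorphic to $\Phi\Theta(Y)$ for some $Y\in\mathsf{LPA}$. Use the isomorphism to identify $\mathfrak h$ with $\gamma cY$. Near $0$, the zeros of $e$ are then the points of $Y$. So for $h$ near $0$,
$$h\in Z^*\iff q(h)\in Y .$$
It follows that $q(U\cap Z^*)=q(U)\cap Y$ for all small neighbourhoods $U$ of $0$ in $H$. Hence $Z^\vee\to Z^*\dashrightarrow Y$ is locally exact. By Lemma 2.2, $Y$ is the cokernel $Z^\sharp$.

For a continuous homomorphism $\varphi\colon Z\to Z'$, the morphism $\mathbb D\Theta(\varphi)$ is induced on germs by $(\varphi_d)^\vee$. This map restricts to $\varphi^*$ on the weak duals. So $\mathbb D\Theta(\varphi)$ corresponds to the induced map of cokernels, which proves naturality.

**Part 2.** Let $t\in\mathbb R$ be transcendental and let $R=\mathbb Z[t]$. Let $Z\in\mathsf{PGA}$ be $R$ with the topology induced from $\mathbb R$, and let $\tau\colon Z\to Z$ be multiplication by $t$.

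The ghost $\mathbb D\Theta(Z)$ is $[\mathbb R^\vee\to R^\vee]$. Its germ, with $t$ acting by $\mathbb D\Theta(\tau)$, is the $R$-germ $\mathfrak q$ of §6 for $k=\mathbb R$.

Suppose $\Psi$ existed. Then $\Psi(\tau)$ would make $c\Psi(Z)$ a locally compact $\mathbb Z[t]$-module. By naturality of $\Theta\Psi\cong\mathbb D\Theta$, its germ would be isomorphic to $\mathfrak q$ as an $R$-germ. This contradicts Proposition 6.1. ∎

## References

- **[BR]** O. Braunling, F. Ren, *Structure theorems for the heart of LCA*, arXiv:2512.03338.
- **[Cl]** D. Clausen, *Weil–Moore anima*, arXiv:2605.11950.
- **[HvR]** R. Henrard, A.-C. van Roosmalen, *Derived categories of (one-sided) exact categories and their localizations*, arXiv:1903.12647.
- **[L1]** M. Lupini, *(Looking for) the heart of abelian Polish groups*, Adv. Math. 453 (2024), 109865.
- **[L2]** M. Lupini, *Applications of Borel-definable homological algebra to locally compact groups*, arXiv:2509.25474.
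- **[Mor]** S. A. Morris, *Pontryagin duality and the structure of locally compact abelian groups*, Cambridge University Press, 1977.
- **[Mos]** M. Moskowitz, *Homological algebra in locally compact abelian groups*, Trans. Amer. Math. Soc. 127 (1967), 361–404.
- **[Sch]** J.-P. Schneiders, *Quasi-abelian categories and sheaves*, Mém. Soc. Math. Fr. 76 (1999).
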